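\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Parameterizing embedding problems by duality]{Parameterizing solutions to embedding problems over $\Z/p^n\Z$ by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/F$ be cyclic of degree $p^n$. Schultz showed that the solutions to any embedding problem over $K/F$ with finite elementary $p$-abelian kernel correspond to an explicit family of submodules of the Kummer or Artin--Schreier module of $K$. We give a short proof, valid for all fields and all primes, which reads the Galois group directly from the Kummer or Artin--Schreier pairing. It needs neither a prior classification of the groups nor a reduction to cyclic modules.
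\end{abstract}


\maketitle

\parskip=10pt plus 2pt minus 2pt

\section{Introduction}\label{sec:introduction}

A basic way to realize a group as a Galois group is to realize one of its quotients and then enlarge the resulting field. Given a Galois extension $K/F$ with group $G$ and a surjection $\hat G\twoheadrightarrow G$, we say that a Galois extension $L/F$ containing $K$ \emph{solves the embedding problem} $\hat G\twoheadrightarrow G$ if some isomorphism $\Gal(L/F)\simeq\hat G$ is compatible with the two maps to $G$. All fields will lie in a fixed separable closure of $F$.

We are concerned with the case where $G\simeq\Z/p^n\Z$ and the kernel is a finite elementary $p$-abelian group. Elementary $p$-abelian extensions of $K$ are described by a classical $\F_p[G]$-module $J(K)$, which is $K^\times/K^{\times p}$ when $K$ contains a primitive $p$th root of unity. The question is which submodules solve which embedding problems. Waterhouse \cite{Wa} answered it for cyclic submodules away from characteristic $p$, and his answer was used to prove automatic realization results in \cite{MS,MSSauto}. Schultz \cite{Sc} answered it in general; see \cite{BS,CMS} for related work on counting Galois extensions.

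In Schultz's notation, the extensions of $G$ by a finite $\F_p[G]$-module $M$ are the groups $M\bullet_\mu G$, where $\mu$ is either $p^n$ (the split case) or the dimension of a nonzero, non-free cyclic summand of $M$. We recall these groups in Definition~\ref{def:bullet}. His theorem also involves the map $N:J(K)\to J(F)$ coming from the norm or trace, and the map $\iota:J(F)\to J(K)$ coming from inclusion. We write $\ell(u)$ for the $\F_p$-dimension of the submodule generated by $u$.

\begin{theorem}[{\cite[Th.~1.1]{Sc}}]\label{th:main}
Suppose that $G=\Gal(K/F)\simeq\Z/p^n\Z$. For a submodule $U\subseteq J(K)$, put
$$\lambda(U)=\inf\{\ell(u): u\in U,\ u\in\ker(\iota\circ N)\setminus\ker(N)\},$$
where $\inf\emptyset=p^n$. For each of the groups $M\bullet_\mu G$, the Kummer or Artin--Schreier correspondence restricts to a bijection between the fields which solve $M\bullet_\mu G\twoheadrightarrow G$ over $K/F$ and the submodules $U\subseteq J(K)$ with $U\simeq M$ and $\lambda(U)=\mu$.
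\end{theorem}

The only earlier proof of the general case that we know is the one in \cite{Sc}. It first reduces the group extensions to normal forms, and distinguishes these by counting elements of large order and comparing quotients. It then treats cyclic submodules of $J(K)$. Finally, it chooses a decomposition of $U$ adapted to $N$, and reassembles the Galois group from the groups attached to the summands.

We replace these steps with one duality argument. Let $s$ lift a generator $\sigma$ of $G$, let $z=s^{p^n}\in\Gal(L/K)$, and let $\lambda=\lambda(U)$. Under the pairing of $\Gal(L/K)$ with $U$, the element $z$ annihilates every $u$ with $\ell(u)<\lambda$, and so $z=(\sigma-1)^{\lambda-1}\alpha$ for some $\alpha$. If $\lambda=p^n$, then correcting $s$ by $\alpha$ splits the extension. Otherwise $z$ pairs nontrivially with some $u$ having $\ell(u)=\lambda$, and the annihilator of the module generated by $u$ is a complement to the module generated by $\alpha$. In both cases we have arrived at the definition of $U\bullet_\lambda G$. The classification of the groups is a by-product.

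Several ingredients are borrowed. The telescoping identity in Lemma~\ref{le:norm} is the one used for cyclic modules in \cite[Prop.~2]{MSSauto}, following \cite{Wa}, and its additive form is in \cite[Sec.~4]{Sc}. Shortest elements with nontrivial norm already play a central role in \cite{MSS1}. The use of an annihilator as an invariant complement comes from Pt\'ak's proof of the Jordan normal form \cite{Pt} (see also \cite{dB}), and the invariant in Lemma~\ref{le:unique} is essentially the height from abelian group theory. Our contribution is to apply Pt\'ak's device to $z$, which handles all finite modules at once.

Section~\ref{sec:notation} fixes notation, and section~\ref{sec:groups} gives the duality argument. In section~\ref{sec:fields} we recall $J(K)$, relate $N$ to $z$, and prove the theorem. The only outside results we use are the Jordan form of a nilpotent operator and classical Kummer and Artin--Schreier theory, including descent along an extension of degree prime to $p$.

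\section{Notation and $\F_p[G]$-modules}\label{sec:notation}

Fix a prime $p$ and an integer $n\geq1$. Put $q=p^n$, let $G=\langle\sigma\rangle$ be cyclic of order $q$, and set $\Psi=\sigma-1$. Since $X^q-1=(X-1)^q$ in $\F_p[X]$, we have
\begin{equation}\label{eq:norm.element}
\Psi^q=0\qquad\text{and}\qquad 1+\sigma+\cdots+\sigma^{q-1}=\Psi^{q-1}
\end{equation}
in $\F_p[G]$. All modules are $\F_p[G]$-modules, written additively, and all dimensions are over $\F_p$. By the Jordan form of $\Psi$, a finite module $M$ is determined up to isomorphism by the numbers $\dim\Psi^kM$ for $k\geq0$.

We write $\langle m\rangle$ for the submodule generated by $m$. Its dimension $\ell(m)$, the \emph{length} of $m$, is the least $k\geq 0$ with $\Psi^km=0$. If $m\neq0$, then every nonzero submodule of $\langle m\rangle$ contains $\Psi^{\ell(m)-1}m$. Indeed, such a submodule meets $\ker\Psi$ nontrivially, and this element spans $\langle m\rangle\cap\ker\Psi$.

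\section{Recognizing groups}\label{sec:groups}

By an \emph{extension} we mean a surjection of groups $\hat G\twoheadrightarrow G$ whose kernel $A$ is finite and elementary $p$-abelian. Isomorphisms of extensions must commute with the maps to $G$. If $s\in\hat G$ lifts $\sigma$, then $A$ is a module via $\sigma a=sas^{-1}$, and $s^q$ is an element of $A$ killed by $\Psi$. Every lift of $\sigma$ has the form $as$ with $a\in A$, and by (\ref{eq:norm.element}) we have the following equality in $A$:
\begin{equation}\label{eq:change.lift}
(as)^q=(1+\sigma+\cdots+\sigma^{q-1})a+s^q=\Psi^{q-1}a+s^q.
\end{equation}

Given a finite module $M$ and $z\in M$ with $\Psi z=0$, let $1\in\Z$ act on $M$ as $\sigma$, and let $E(M,z)$ be the quotient of $M\rtimes\Z$ by the subgroup generated by the central element $(-z,q)$. This is an extension with kernel $M$, in which the lift $(0,1)$ of $\sigma$ has $q$th power $z$. For any $\hat G$, $A$ and $s$ as above, the map $(a,i)\mapsto as^i$ induces an isomorphism of extensions
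\begin{equation}\label{eq:presentation}
E(A,s^q)\simeq\hat G.
\end{equation}
In these terms, the groups of \cite[Sec.~3]{Sc} are defined as follows.

\begin{definition}\label{def:bullet}
For a finite module $M$, set $M\bullet_qG=E(M,0)=M\rtimes G$. If $1\leq\mu<q$ and $M$ has a decomposition $M=\langle\alpha\rangle\oplus C$ with $\ell(\alpha)=\mu$, set $M\bullet_\mu G=E(M,\Psi^{\mu-1}\alpha)$.
\end{definition}

We first check that this notation is unambiguous.

\begin{lemma}\label{le:unique}
The extensions $M\bullet_\mu G$ and $M'\bullet_{\mu'}G$ are isomorphic if and only if $M\simeq M'$ and $\mu=\mu'$.
\end{lemma}

\begin{proof}
From $M\bullet_\mu G$ we recover $M$ as the kernel, and $\mu$ as the largest $k\leq q$ with $s^q\in\Psi^{k-1}M$. The latter holds by definition for the lift $s=(0,1)$, and hence for every lift of $\sigma$ by (\ref{eq:change.lift}).

The converse is clear if $\mu=q$. If $\mu<q$, the complements $C$ and $C'$ are isomorphic because $\dim\Psi^kC=\dim\Psi^kM-\max(\mu-k,0)$. So some isomorphism $M\to M'$ takes $\alpha$ to $\alpha'$, and it identifies the two extensions.
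\end{proof}

The next result is the heart of the proof.

\begin{proposition}\label{prop:recognition}
Let $\hat G\twoheadrightarrow G$ be an extension with kernel $A$, let $s$ lift $\sigma$, and put $z=s^q$. Suppose that $U$ is a module with a perfect pairing $A\times U\to\F_p$ satisfying $(\sigma a,\sigma u)=(a,u)$. Then $\hat G\simeq U\bullet_\lambda G$ as extensions, where
$$\lambda=\inf\{\ell(u):u\in U,\ \ell(u)<q,\ (z,u)\neq0\}\qquad(\inf\emptyset=q).$$
\end{proposition}

\begin{proof}
The adjoint of $\Psi$ is $\sigma^{-1}-1=-\sigma^{-1}\Psi$, a unit multiple of $\Psi$. Hence for all $k\geq0$,
\begin{equation}\label{eq:duality}
\Psi^kA=\{u\in U:\Psi^ku=0\}^\perp.
\end{equation}
It follows that $\dim\Psi^kA=\dim\Psi^kU$ for all $k$, so $A\simeq U$. Moreover, $z$ annihilates every element of length less than $\lambda$, so (\ref{eq:duality}) gives an $\alpha\in A$ with
$$z=\Psi^{\lambda-1}\alpha.$$

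If $\lambda=q$, then (\ref{eq:change.lift}) with $a=-\alpha$ gives a lift of $\sigma$ whose $q$th power is trivial. By (\ref{eq:presentation}) we get $\hat G\simeq E(A,0)=A\bullet_qG$.

If $\lambda<q$, choose $u\in U$ of length $\lambda$ with $(z,u)\neq0$. Since $z\neq0$ and $\Psi z=0$, we have $\ell(\alpha)=\lambda$, and every nonzero submodule of $\langle\alpha\rangle$ contains $z$. The submodule $\langle u\rangle^\perp$ does not contain $z$, so it meets $\langle\alpha\rangle$ trivially. As it has codimension $\lambda$ in $A$, we conclude that
$$A=\langle\alpha\rangle\oplus\langle u\rangle^\perp.$$
By (\ref{eq:presentation}) we get $\hat G\simeq E(A,\Psi^{\lambda-1}\alpha)=A\bullet_\lambda G$.
\end{proof}

\begin{remark*}
Taking $U=\Hom(A,\F_p)$ shows that every extension is isomorphic to some $A\bullet_\lambda G$. So Theorem~\ref{th:main} covers every embedding problem over $G$ with finite elementary $p$-abelian kernel.
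\end{remark*}

\section{Galois groups of elementary $p$-abelian extensions}\label{sec:fields}

Now let $G=\Gal(K/F)$. We write $\Gamma_k$ for the absolute Galois group of a field $k$. Characters of $\Gamma_k$ are always continuous.

\subsection{The classical parameterizing spaces}\label{sec:classical}

This subsection recalls standard material; compare \cite[\S5]{Wa} and \cite[Sec.~2]{MSSauto}. Let $k$ be $F$ or $K$. Kummer and Artin--Schreier theory provide a space $J(k)$ and an isomorphism
\begin{equation}\label{eq:characters}
J(k)\xrightarrow{\ \sim\ }\Hom(\Gamma_k,\F_p),\qquad u\mapsto\chi_u,
\end{equation}
in the following way.

In characteristic $p$, put $\hat k=k$ and $J(k)=k/\{x^p-x:x\in k\}$. If $u$ is the class of $b$ and $\theta^p-\theta=b$, then $\chi_u(g)=g\theta-\theta$.

In other characteristics, fix a primitive $p$th root of unity $\xi$ and put $\hat k=k(\xi)$. Since $[\hat F:F]$ is prime to $p$, we have $\Gal(\hat K/F)=G\times\langle\epsilon\rangle$, where $G$ fixes $\xi$, and $\epsilon$ fixes $K$ and sends $\xi$ to some $\xi^t$. Then $J(k)$ is the $t$-eigenspace of $\epsilon$ in $\hat k^\times/\hat k^{\times p}$. If $u$ is the class of $b$ and $\theta^p=b$, then $\chi_u$ is the unique character of $\Gamma_k$ with
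\begin{equation}\label{eq:kummer}
\xi^{\chi_u(g)}=g\theta/\theta\qquad\text{for all }g\in\Gamma_{\hat k}.
\end{equation}
(To recall the descent: by Kummer theory, (\ref{eq:kummer}) identifies $\hat k^\times/\hat k^{\times p}$ with $\Hom(\Gamma_{\hat k},\F_p)$. If $h\in\Gamma_k$ lifts $\epsilon$, then using the root $h\theta$ gives $\chi_{\epsilon u}(hgh^{-1})=t\chi_u(g)$, so $J(k)$ corresponds to the characters invariant under conjugation by $\Gamma_k$. These extend uniquely to $\Gamma_k$ by the inflation--restriction sequence, since $[\hat k:k]$ is prime to $p$.)

The map $N$ is induced by $\Tr_{K/F}$ in characteristic $p$ and by $N_{\hat K/\hat F}$ otherwise, and $\iota$ is induced by $\hat F\subseteq\hat K$. Thus $\chi_{\iota v}$ is the restriction of $\chi_v$ to $\Gamma_K$, and $\iota\circ N=\Psi^{q-1}$ by (\ref{eq:norm.element}).

For a finite subspace $U\subseteq J(K)$, let $L_U$ be the fixed field of $\bigcap_{u\in U}\ker\chi_u$. By (\ref{eq:characters}) and Galois theory, $U\mapsto L_U$ is a bijection onto the set of finite elementary $p$-abelian extensions of $K$, and $(g,u)=\chi_u(g)$ is a perfect pairing $\Gal(L_U/K)\times U\to\F_p$. This bijection is the correspondence in Theorem~\ref{th:main}.

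Fix an element $s\in\Gamma_{\hat F}$ which restricts to $\sigma$ on $K$. If $\theta$ is a root used to compute $\chi_u$, then $s\theta$ can be used to compute $\chi_{\sigma u}$. Hence
\begin{equation}\label{eq:equivariance}
\chi_{\sigma u}(sgs^{-1})=\chi_u(g)
\end{equation}
for $g\in\Gamma_{\hat K}$, and so for all $g\in\Gamma_K$ by uniqueness of the extended character. In particular $sL_U=L_{\sigma U}$. Since $\Gamma_F$ is generated by $\Gamma_K$ and $s$, the extension $L_U/F$ is Galois exactly when $U$ is a submodule.

\subsection{Computing the Galois group}

It remains to express the condition on $N$ in terms of $s^q$.

\begin{lemma}\label{le:norm}
An element $u\in J(K)$ lies in $\ker(\iota\circ N)\setminus\ker(N)$ if and only if $\ell(u)<q$ and $\chi_u(s^q)\neq0$.
\end{lemma}

\begin{proof}
We claim that $\chi_{Nu}(s)=\chi_u(s^q)$. Let $b$ and $\theta$ be attached to $u$ as above, and note that $s^q\in\Gamma_{\hat K}$. In characteristic $p$, the element $\eta=\sum_{i=0}^{q-1}s^i\theta$ satisfies
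$$\eta^p-\eta=\Tr_{K/F}(b)\qquad\text{and}\qquad s\eta-\eta=s^q\theta-\theta.$$
Otherwise, the element $\eta=\prod_{i=0}^{q-1}s^i\theta$ satisfies
$$\eta^p=N_{\hat K/\hat F}(b)\qquad\text{and}\qquad s\eta/\eta=s^q\theta/\theta.$$
This proves the claim.

Because $\iota\circ N=\Psi^{q-1}$, we have $u\in\ker(\iota\circ N)$ exactly when $\ell(u)<q$. For such $u$ the character $\chi_{Nu}$ vanishes on $\Gamma_K$, so it is nonzero exactly when $\chi_{Nu}(s)\neq0$. The lemma now follows from the claim and (\ref{eq:characters}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Any solution is Galois over $F$, and finite and elementary $p$-abelian over $K$. It is therefore $L_U$ for a unique finite submodule $U\subseteq J(K)$.

Now let $U$ be any finite submodule. By (\ref{eq:equivariance}) we may apply Proposition~\ref{prop:recognition} to $\Gal(L_U/F)\twoheadrightarrow G$, with the lift $s|_{L_U}$ and the pairing $(g,u)=\chi_u(g)$. By Lemma~\ref{le:norm}, the integer $\lambda$ in that proposition is $\lambda(U)$. Hence
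$$\Gal(L_U/F)\simeq U\bullet_{\lambda(U)}G$$
as extensions. By Lemma~\ref{le:unique}, the field $L_U$ solves $M\bullet_\mu G\twoheadrightarrow G$ if and only if $U\simeq M$ and $\lambda(U)=\mu$.
\end{proof}

\end{document}
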